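# Local correlations of the Lieb–Liniger gas after a strong interaction quench: From few particles to the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the local correlations of every order $K$ in the diagonal ensemble of $N$ bosons on a ring, quenched from the ideal condensate to a strong repulsive coupling $\gamma$. Our formula has a relative error $O(1/\gamma)$ that is uniform in $N$, and its derivation uses no saddle-point assumption. At fixed $N$, the $K$-body coherence decays as $\gamma^{-\lfloor K/2\rfloor}$. If the thermodynamic limit is taken first, it decays as $(16/\gamma)^{K-1}/(2K-1)!$. An explicit polynomial in $\gamma/N$ connects the two regimes. In particular, for large $N$ the three-body coherence is $32/(15\gamma^2)+4/(3N\gamma)$. This settles the disagreement, left open by Zill *et al.*, between few-particle Bethe-ansatz calculations and the generalized thermodynamic Bethe ansatz. Both power laws are correct, and the crossover between them occurs at $\gamma\simeq 8N/5$.

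## I. INTRODUCTION

One-dimensional ultracold Bose gases are described well by the integrable Lieb–Liniger (LL) model [1], and they can remain far from thermal equilibrium for very long times [2]. Their local coherences $g^{(K)}$ are sensitive probes of such states. The three-body coherence, for example, can be measured through atom losses [3].

The standard test case is a sudden quench from the noninteracting ground state to a repulsive coupling $\gamma$. Its stationary state in the thermodynamic limit was studied by Kormos *et al.* [4] with a generalized Gibbs ensemble, and by De Nardis *et al.* [5] with the quench action [6]. Both predict

$$g^{(2)}\simeq \frac{8}{3\gamma},\qquad g^{(3)}\simeq\frac{32}{15\gamma^2}\qquad(\gamma\to\infty).\tag{1}$$

Bastianello, Piroli and Calabrese [7] later expressed every $g^{(K)}$ of an infinite system through linear integral equations, which they solved numerically for this quench. The dynamics have also been treated by a strong-coupling expansion [8] and by Monte Carlo sampling [9].

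Zill *et al.* [10] instead summed the diagonal ensemble (DE) numerically for $N\le5$ particles. They confirmed the scaling of $g^{(2)}$ but found $g^{(3)}\propto\gamma^{-1}$. A finite-size explanation was not evident, since ground-state local correlations at strong coupling depend only weakly on $N$ [11]. They asked whether the discrepancy is due to the small system or to constraints missing from the thermodynamic methods. We know of no subsequent answer.

Here we answer this question by evaluating the DE at strong coupling for all $N$ and $K$, with an error bound independent of $N$. The general result is Eq. (18). Its two lowest cases are

$$g^{(2)}_{\rm DE}=\frac{4(N-1)(2N-1)}{3N^2\gamma}\,[1+O(\gamma^{-1})],\tag{2}$$

$$g^{(3)}_{\rm DE}=\frac{(N-1)(N-2)}{N^2}\left[\frac{4}{3N\gamma}+\frac{32(N-3)(N-4)}{15N^2\gamma^2}\right][1+O(\gamma^{-1})].\tag{3}$$

Beyond the standard Bethe ansatz, we use two published finite-size formulas: the condensate overlaps [5,12,13] and Pozsgay's expression for eigenstate expectation values [14].

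In Sec. II we state these formulas and bound the local correlations of an arbitrary eigenstate. Section III carries out the DE average. Section IV compares the outcome with few-particle, thermodynamic and thermal results, and Sec. V concludes. Two algebraic calculations are given in the appendices.

## II. METHODOLOGY

### A. Eigenstates and overlaps

With $\hbar=1$ and particle mass $1/2$, the Hamiltonian on a ring of length $L$ is

$$\hat H=-\sum_i\partial_{X_i}^2+2c\sum_{i<j}\delta(X_i-X_j),\qquad c>0.$$

We set $n=N/L$, $\gamma=c/n$ and $\ell=cL=N\gamma$. The local coherences are $g^{(K)}=\langle\hat\Psi^\dagger(0)^K\hat\Psi(0)^K\rangle/n^K$. Constants implied by $O(\cdot)$ may depend on $K$ or on a fixed test function, but never on $N$ or $\gamma$.

The Bethe states form a complete orthonormal basis [15]. Their rapidities $\lambda_j=cx_j$ are real and distinct, and they solve

$$Z(x_j)=2\pi I_j,\qquad Z(x)=\ell x+\sum_{k=1}^N2\arctan(x-x_k).\tag{4}$$

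The $I_j$ are distinct integers for odd $N$ and distinct half-integers for even $N$. We introduce the matrices

$$C_{jk}=\frac1{1-i(x_j-x_k)}=\int_0^\infty ds\,e^{-s+i(x_j-x_k)s},\qquad D_{jk}=\delta_{jk}Z'(x_j).\tag{5}$$

The integral shows that $C$ and $C^T$ are Hermitian and positive definite. The dimensionless Gaudin matrix is $M=D-C-C^T$. Since $M-\ell$ is a graph Laplacian with positive weights,

$$\ell\le M\le D\le\ell+2N\tag{6}$$

as quadratic forms.

Write $N=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. The condensate overlaps only with states whose rapidities are $\pm x_1,\dots,\pm x_m$, together with $0$ if $\varepsilon=1$. We take $x_1,\dots,x_m>0$ and label such a state by the set $\mathcal I$ of its $m$ positive quantum numbers. Its squared overlap is

$$w_N(\mathcal I)=\frac{N!}{\ell^N}\frac{\det M^+}{\det M^-}\prod_{j=1}^mf(x_j),\qquad f(x)=\frac1{x^2(x^2+1/4)}.\tag{7}$$

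Here $M^+$ and $M^-$ are the restrictions of $M$ to vectors that are even and odd under $x\to-x$. Equation (7) was found in Ref. [5], proved for even $N$ in Ref. [12], and extended to odd $N$ in Ref. [13].

By completeness, $\sum_{\mathcal I}w_N(\mathcal I)=1$ for every $N$ and $\ell$. The DE is the average with these weights. It equals the infinite-time average when the contributing energies are nondegenerate [10,16].

### B. Local correlations in an eigenstate

Pozsgay's formula [Eq. (5.6) of Ref. [14]], with its ratio of determinants written as a minor, states that in any Bethe state

$$g^{(K)}=(K!)^2\gamma^K\sum_{|S|=K}\ \prod_{\substack{j<k\\ j,k\in S}}\frac{x_k-x_j}{1+(x_k-x_j)^2}\ \det\big[(M^{-1}x^l)_j\big]_{j\in S,\ 0\le l<K}.\tag{8}$$

Here $S\subset\{1,\dots,N\}$, and $x^l$ is the vector with entries $x_j^l$.

The usual strong-coupling expansion [17] assumes $|x_j|\ll1$. It does not apply here, because the quench populates rapidities of order $c$. We need an estimate that holds for arbitrary rapidities. For a collection $T$ of real numbers, define

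$$W(T)=\prod_{\{x,x'\}\subset T}\omega(x-x'),\qquad \omega(x)=\frac{x^2}{1+x^2}.$$

We show that, for every Bethe state, every $\gamma>0$ and every $K\le N$,

$$\Big(1+\frac2\gamma\Big)^{-K}\le\frac{g^{(K)}}{(K!)^2N^{-K}\sum_{|T|=K}W(T)}\le\Big(1+\frac2\gamma\Big)^{K},\tag{9}$$

where $T$ runs over subsets of the $N$ rapidities.

Let $M(z)=D-zC-z^{-1}C^T$ and $t=2-z-z^{-1}$. In Appendix A we deduce from Eq. (8) that

$$\frac{\det M(z)}{\det M}=\sum_{K=0}^N\frac{g^{(K)}}{(K!)^2}\Big(\frac t\gamma\Big)^K.\tag{10}$$

This auxiliary identity is a finite-size counterpart of the generating function of Ref. [7]. We obtain Eq. (9) by locating its zeros.

Let $\kappa_1\ge\dots\ge\kappa_N>0$ be the eigenvalues of $C$. For real $z\ge1$, let $\eta_1(z)\le\dots\le\eta_N(z)$ be those of $M(z)$. Equation (6) gives $\ell\le D-z^{-1}C^T\le\ell+2N$, so by the min–max principle

$$\ell-z\kappa_j\le\eta_j(z)\le\ell+2N-z\kappa_j.$$

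Since $\eta_j(1)>0$, each $\eta_j$ has a zero $z_j>1$, which satisfies

$$\gamma\le z_j\kappa_j/N\le\gamma+2.\tag{11}$$

If $k$ of the $z_j$ coincide, the determinant vanishes there to order at least $k$. The $z_j$ therefore account for all $N$ roots of the polynomial (10). It equals $\prod_j(1+t\mu_j/\gamma)$, where $\gamma/\mu_j=z_j+z_j^{-1}-2>0$. Thus $g^{(K)}=(K!)^2e_K(\mu)$, with $e_K$ the elementary symmetric polynomial.

Because $g^{(1)}=1$, each $\mu_j\le1$. Hence

$$\gamma/\mu_j\le z_j\le\gamma/\mu_j+2\le(\gamma+2)/\mu_j.$$

Comparison with Eq. (11) shows that $\mu_j$ and $\kappa_j/N$ agree within a factor $1+2/\gamma$. Finally, $e_K(\kappa)$ is the sum of the principal $K\times K$ minors of $C$, and by Cauchy's determinant formula these minors are the $W(T)$. This proves Eq. (9).

## III. RELAXED STATE FOLLOWING A STRONG QUENCH

Throughout this section $\gamma\ge8$. Replacing all rapidities in Eq. (7) by their free-fermion values could change a weight by a factor $e^{O(N/\gamma)}$, which is not uniform in $N$. We avoid this by comparing the ensembles of $N$ and $N-2$ particles at the same $\ell$, both of which are exactly normalized. The idea is that of particle insertion in classical fluids [18].

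### A. Removal of a pair of rapidities

Let $\xi_I=2\pi I/\ell$. We claim that, for every $I\in\mathcal I$,

$$w_N(\mathcal I)=\frac{N(N-1)}{\ell^2}f(\xi_I)\,w_{N-2}(\mathcal I\setminus\{I\})\,e^{\theta},\qquad|\theta|\le\frac{32}\gamma.\tag{12}$$

Three factors in Eq. (7) must be controlled.

*The determinants.* The matrix $D-M$ is positive and has trace $2N$. Equation (6) therefore gives

$$1\le\frac{\det D^\pm}{\det M^\pm}\le\exp\frac{{\rm tr}(D^\pm-M^\pm)}\ell\le e^{2/\gamma}.$$

Also $\det D^+/\det D^-=Z'(0)^\varepsilon$. Hence $\det M^+/\det M^-$ equals $\ell^\varepsilon$ within a factor $e^{4/\gamma}$. The same holds for $N-2$ particles, whose coupling $\ell/(N-2)$ is larger. The determinants contribute at most $8/\gamma$ to $|\theta|$.

*The removed pair.* The function $Z$ is odd, and its slope lies between $\ell$ and $\ell+2N$. The rapidity $x$ with quantum number $I$ therefore obeys

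$$\xi_I/(1+2/\gamma)\le x\le\xi_I.\tag{13}$$

Since $|d\ln f/d\ln x|\le4$, replacing $f(x)$ by $f(\xi_I)$ contributes at most $8/\gamma$.

*The remaining rapidities.* Let a tilde denote the state with the pair removed, and let $\delta=\max_j|\ln(x_j/\tilde x_j)|$ over the remaining positive rapidities. A pair $\pm y$ adds

$$\phi(x,y)=2\arctan(x-y)+2\arctan(x+y)$$

to $Z(x)$. For $x,y\ge0$ we have $0\le\phi\le4x$ and

$$|y\,\partial_y\phi|=\frac{8xy^2}{[1+(x-y)^2][1+(x+y)^2]}\le8x.$$

It follows that $|Z(x)-\tilde Z(x)|\le(4+8m\delta)x$. Both functions have slope at least $\ell$, and $Z(x_j)=\tilde Z(\tilde x_j)$. Consequently

$$\ell|x_j-\tilde x_j|\le(4+8m\delta)\min(x_j,\tilde x_j),$$

and so $\ell\delta\le4+8m\delta$. As $8m\le\ell/2$, we obtain $\delta\le8/\ell$. The remaining factors $f(x_j)$ contribute at most $4m\delta\le16/\gamma$, which completes the proof of Eq. (12).

We now apply Eq. (12) $r$ times, with $2r\le N$, and sum over the remaining quantum numbers. Write $(N)_k=N(N-1)\cdots(N-k+1)$ and $\xi_a=\xi_{I_a}$. The probability that distinct $I_1,\dots,I_r$ are all occupied is

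$$\Pr(I_1,\dots,I_r\in\mathcal I)=\frac{(N)_{2r}}{\ell^{2r}}\prod_{a=1}^rf(\xi_a)\,(1-B)\,[1+O(\gamma^{-1})].\tag{14}$$

Here $B$ is the probability that at least one $I_a$ is occupied in the DE of $N-2r$ particles. Applying the case $r=1$ to that ensemble, and using $f(\xi)\le4/\xi^2$, gives

$$B=O\Big(\sum_a\min\{1,(\gamma\xi_a)^{-2}\}\Big).\tag{15}$$

### B. Averages of sums over rapidities

We call a smooth function $F$ on $\mathbb R^r$ *admissible* if it and all its derivatives are bounded, it is even in each variable, and it vanishes whenever one variable is zero. Define

$$\Sigma_r[F]=\sum_{j_1,\dots,j_r\ \rm distinct}F(x_{j_1},\dots,x_{j_r}),$$

where the sum runs over positive rapidities. With the measure $d\nu=f(x)\,dx/2\pi$ on $(0,\infty)$, we claim that

$$\langle\Sigma_r[F]\rangle_{\rm DE}=\frac{(N)_{2r}}{\ell^r}\left[\int F\,d\nu^r+O(\gamma^{-1})\right].\tag{16}$$

Both sides vanish if $2r>N$, so assume $2r\le N$. In any one variable, Taylor's formula gives

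$$\frac{F(v)}{\omega(v)}=F(v)+\int_0^1(1-s)F''(sv)\,ds.$$

Applying this to each variable, we obtain $F=\hat F\prod_a\omega(v_a)$, where $\hat F$ and its derivatives are bounded. The factors $\omega$ cancel the singularity of $f$ and leave

$$\chi(x)=f(x)\omega(x)=\frac1{(x^2+1/4)(x^2+1)}.$$

By Eq. (13), replacing the arguments of $F$ by the $\xi_a$ changes it by $O[\gamma^{-1}(1+\sum_a\xi_a)\prod_a\omega(\xi_a)]$. Equations (14) and (15) then give

$$\frac{\ell^r\langle\Sigma_r[F]\rangle_{\rm DE}}{(N)_{2r}}=\frac1{\ell^r}\sum_{I_a\ \rm distinct}\prod_a\chi(\xi_a)\left[\hat F(\xi)+O\Big(\sum_a\Big[\frac{1+\xi_a}\gamma+\min\{1,(\gamma\xi_a)^{-2}\}\Big]\Big)\right].$$

The $\xi_I$ form a grid of spacing $2\pi/\ell\le2\pi/\gamma$. Hence

$$\frac1\ell\sum_I(1+\xi_I)\chi(\xi_I)=O(1),\qquad\frac1\ell\sum_I\min\{1,(\gamma\xi_I)^{-2}\}=O(\gamma^{-1}),$$

and the error terms sum to $O(\gamma^{-1})$.

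Dropping the distinctness condition in the main term costs $O(\ell^{-1})$. Replacing the resulting Riemann sum by its integral also costs $O(\ell^{-1})$, because the gradient of $\hat F\prod_a\chi$ is $O(\prod_a\chi)$. This proves Eq. (16).

### C. Local correlations of arbitrary order

Fix $K\ge2$. For each integer $0\le p<K/2$, set $q=K-1-2p$ and $r=p+q=K-1-p$, and define

$$F_{p,q}(y,v)=\sum_{\sigma_1,\dots,\sigma_q=\pm1}W(0,\pm y_1,\dots,\pm y_p,\sigma_1v_1,\dots,\sigma_qv_q).$$

The notation $\pm y$ means that both $y$ and $-y$ are included. The functions $F_{p,q}$ and $W(\pm y_1,\dots,\pm y_p)$ are admissible. The constants

$$a_{K,p}=\frac{(K!)^2}{p!\,q!}\int F_{p,q}\,d\nu^r,\qquad b_K=\frac{(K!)^2}{(K/2)!}\int W(\pm y_1,\dots,\pm y_{K/2})\,d\nu^{K/2}\tag{17}$$

are therefore finite and positive. The second definition applies to even $K$, and we set $b_K=0$ for odd $K$.

Our main result is that, **for all $N\ge K$ and $\gamma\ge8$,**

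$$\boxed{\,g^{(K)}_{\rm DE}=\frac{1+O(\gamma^{-1})}{N^K}\left[\sum_{0\le p<K/2}a_{K,p}\frac{(N)_{2K-1-2p}}{(N\gamma)^{K-1-p}}+b_K\frac{(N)_K}{(N\gamma)^{K/2}}\right],}\tag{18}$$

**with an implied constant that depends only on $K$.**

To prove it, we use Eq. (9), which reduces the problem to averaging $\sum_TW(T)$. We sort the subsets $T$ by the number $p$ of complete pairs $\pm y$ that they contain. Subsets with $p=K/2$ give the $b_K$ term directly by Eq. (16).

For $p<K/2$, the subset has $q+1$ unpaired members. Suppose first that none of them is zero. Summing over their signs gives

$$\Omega(y,v_0,\dots,v_q)=\sum_{\sigma}W(\pm y_1,\dots,\pm y_p,\sigma_0v_0,\dots,\sigma_qv_q).$$

Let $E_b$ be the operation of setting $v_b=0$. Since $W$ vanishes when two arguments coincide, $E_bE_{b'}\Omega=0$ for $b\ne b'$. We thus have the exact decomposition

$$\Omega=\sum_{b=0}^qE_b\Omega+R,\qquad R=\prod_{b=0}^q(1-E_b)\,\Omega.$$

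The remainder $R$ is admissible in all $r+1$ variables. Each $E_b\Omega$ equals $2F_{p,q}$, evaluated at the other $r$ variables. Once those $r$ positive rapidities are chosen, there are $m-r$ choices for $v_b$.

If $N$ is odd, the subsets containing the zero rapidity supply one further copy of $F_{p,q}$. The total multiplicity is therefore $2(m-r)+\varepsilon=N-2r$, and in every contributing eigenstate

$$\sum_{T\text{ with }p\text{ pairs}}W(T)=\frac{N-2r}{p!\,q!}\Sigma_r[F_{p,q}]+\frac{\Sigma_{r+1}[R]}{p!\,(q+1)!}.\tag{19}$$

By Eq. (16), the first term has the average

$$\frac{(N)_{2r+1}}{p!\,q!\,\ell^r}\left[\int F_{p,q}\,d\nu^r+O(\gamma^{-1})\right].$$

The second has an average of order $(N)_{2r+2}\,\ell^{-r-1}\le\gamma^{-1}(N)_{2r+1}\,\ell^{-r}$. Each value of $p$ thus yields its term in Eq. (18) with relative error $O(\gamma^{-1})$. All these terms are non-negative, so their sum has the same relative error. This completes the proof.

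In Appendix B we evaluate

$$a_{K,0}=\frac{16^{K-1}}{(2K-1)!},\qquad b_2=4,\qquad a_{3,1}=\frac43,\qquad a_{4,1}=\frac{96}{25}.\tag{20}$$

Substitution in Eq. (18) gives Eqs. (2) and (3).

## IV. COMPARISON TO FEW-PARTICLE, THERMODYNAMIC AND THERMAL RESULTS

### A. Fixed particle number

At fixed $N\ge K$, Eq. (18) shows that $\gamma^{\lfloor K/2\rfloor}g^{(K)}_{\rm DE}$ has a finite positive limit. The coherences of orders $2k$ and $2k+1$ therefore decay with the same exponent. In particular,

$$\lim_{\gamma\to\infty}\gamma\,g^{(3)}_{\rm DE}=\frac{4(N-1)(N-2)}{3N^3}.\tag{21}$$

This proves the power law observed in Ref. [10] and determines its prefactor.

For $N=3,4,5$ the prefactor is $8/81$, $1/8$ and $16/125$. It is largest at $N=5$ and only then begins to fall towards $4/(3N)$. Its eventual disappearance could not have been seen with five or fewer particles.

### B. Thermodynamic limit and crossover

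Since the error in Eq. (18) is uniform, we may instead let $N\to\infty$ first. The upper and lower limits of $g^{(K)}_{\rm DE}$ are then both of the form

$$\frac1{(2K-1)!}\Big(\frac{16}\gamma\Big)^{K-1}[1+O(\gamma^{-1})].\tag{22}$$

This confirms Eq. (1) directly from the DE and extends it to every order.

If $N$ and $\gamma$ both tend to infinity, at any relative rate, Eq. (18) gives

$$g^{(K)}_{\rm DE}=\frac{1+O(\gamma^{-1}+N^{-1})}{\gamma^{K-1}}\sum_{0\le p<K/2}a_{K,p}\Big(\frac\gamma N\Big)^p.\tag{23}$$

The first cases are

$$\gamma\,g^{(2)}_{\rm DE}\simeq\frac83,\qquad\gamma^2g^{(3)}_{\rm DE}\simeq\frac{32}{15}+\frac43\frac\gamma N,\qquad\gamma^3g^{(4)}_{\rm DE}\simeq\frac{256}{315}+\frac{96}{25}\frac\gamma N.$$

The two limits commute for $K=2$. For every $K\ge3$, the thermodynamic result (22) is asymptotically correct if and only if $\gamma/N\to0$. For $K=3$ the two contributions are equal at $\gamma\simeq8N/5$.

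Equation (19) also shows the mechanism. For $K$ strongly repelling particles to meet, at least $K-1$ of them must be fast, with rapidities of order $c$. The quench creates of order $N/\gamma$ fast pairs $\pm\lambda$. Two fast particles can be drawn from different pairs in of order $(N/\gamma)^2$ ways, or from the same pair in of order $N/\gamma$ ways.

A smooth rapidity density retains only the first possibility. The second dominates when $\gamma\gg N$, where even one fast pair is a rare event. Two-body coincidences need only one fast particle, which is why $g^{(2)}$ showed no discrepancy.

### C. Thermal equilibrium

Equation (9) also gives the canonical ensemble (CE) at the postquench energy $(N-1)n^2\gamma$, for $\gamma\to\infty$ at fixed $N$ and $L$.

By Eq. (4), $|\lambda_j-2\pi I_j/L|\le\pi n$ for all $c$. The mean energy at fixed inverse temperature $\beta$ is thus bounded uniformly in $c$, so the energy constraint forces $\beta\to0$. The thermal sums then become Riemann sums in $\sqrt\beta\,\lambda_j$. Taken in random order, these variables converge with all moments to independent centered Gaussians.

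The energy fixes the variance of $x_j$ to be $(N-1)/(N\gamma)$. The ratio $W/\prod_{j<k}(x_j-x_k)^2$ is at most one and tends to one in probability. Mehta's Gaussian integral [19] therefore gives

$$g^{(K)}_{\rm CE}\simeq K!\,\frac{(N)_K}{N^K}\Big(\frac{N-1}{N\gamma}\Big)^{K(K-1)/2}\prod_{j=1}^Kj!.\tag{24}$$

At large $N$ this reproduces the grand-canonical values $4/\gamma$ and $72/\gamma^3$ quoted in Ref. [10], with no change of exponent. Together with Eq. (2), it gives

$$\frac{g^{(2)}_{\rm DE}}{g^{(2)}_{\rm CE}}\to\frac{2N-1}{3(N-1)}.$$

This ratio is below one for $N\ge3$, as observed there.

## V. SUMMARY

We have obtained the strong-coupling behavior of every local coherence in the DE of the condensate quench, with a relative error $O(1/\gamma)$ for all particle numbers at once. The derivation combines a two-sided bound valid in every eigenstate with a comparison of ensembles that differ by one pair of rapidities.

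The $\gamma^{-1}$ decay of $g^{(3)}$ reported in Ref. [10] holds for every finite $N\ge3$. It is nevertheless a finite-size effect, and the prediction $32/(15\gamma^2)$ holds for $1\ll\gamma\ll N$. Similar crossovers occur at all higher orders. We have not treated finite-size corrections at moderate coupling, or the time needed to approach the DE.

## APPENDIX A: GENERATING FUNCTION

We derive Eq. (10) from Eq. (8). Put $u_j=ix_j$ and $u_{jk}=u_j-u_k$, so that

$$M(z)_{jk}=D_{jk}+\frac z{u_{jk}-1}-\frac{z^{-1}}{u_{jk}+1}.$$

For $z$ near $1$, let $h^l=M(z)^{-1}u^l$. For an ordered set $S$ of $K$ indices, define

$$\Phi(S)=\det[h^l_j]_{j\in S,\ 0\le l<K},\qquad V(S)=\prod_{j\text{ before }k}\frac{u_{kj}}{u_{kj}^2-1}.$$

Their product does not depend on the ordering. Set

$$P_K(z)=\det M(z)\sum_{|S|=K}V(S)\Phi(S),\qquad P_0(z)=\det M(z).$$

The powers of $i$ cancel between $V$ and $\Phi$, so Eq. (8) reads $g^{(K)}=(K!)^2\gamma^KP_K(1)/P_0(1)$.

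Let a dot denote $z\partial_z$, and put $\zeta=z-z^{-1}=-\dot t$. It suffices to prove

$$\dot P_K=-\zeta(K+1)P_{K+1}.\tag{A1}$$

Indeed, transposition shows that $P_0(z)=P_0(1/z)$, so $P_0$ is a polynomial in $t$ of degree at most $N$. Equation (A1) gives $P_K=\partial_t^KP_0/K!$, and Eq. (10) is then Taylor's formula at $t=0$.

Direct calculation gives

$$\dot M=[{\rm diag}(u),M]-\zeta\,\mathbf 1\mathbf 1^T,$$

where $M=M(z)$ and $\mathbf 1$ is the vector of ones. Hence

$$\dot P_0=-\zeta P_0\,\mathbf 1^Th^0,\qquad\dot h^l_j=u_jh^l_j-h^{l+1}_j+\zeta(\mathbf 1^Th^l)h^0_j.$$

The first relation is Eq. (A1) for $K=0$. For $K\ge1$, let $\Phi^+(S)$ be $\Phi(S)$ with its last column $h^{K-1}$ replaced by $h^K$. On differentiating $P_K$, the terms containing $\zeta$ cancel and leave

$$\dot P_K=P_0\sum_{|S|=K}V(S)\Big[\Phi(S)\sum_{j\in S}u_j-\Phi^+(S)\Big].\tag{A2}$$

Now consider the vector $v_k=\Phi(S,k)$, the determinant of order $K+1$ with $k$ as its last row. Expansion along that row shows that $(Mv)_j$ is the value at $u_j$ of a polynomial

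$$\Phi(S)u^K-\Phi^+(S)u^{K-1}+\cdots.$$

The divided difference of this polynomial over the $K$ nodes $\{u_j\}_{j\in S}$ is the bracket in Eq. (A2).

On the other hand, $v$ vanishes on $S$, so $D$ does not contribute to $(Mv)_j$ for $j\in S$. The divided difference of $1/(u-a)$ is $-1/\prod_{j\in S}(a-u_j)$. The same bracket therefore equals

$$-\sum_{k\notin S}\Phi(S,k)\left[\frac z{\prod_{j\in S}(u_{kj}+1)}-\frac{z^{-1}}{\prod_{j\in S}(u_{kj}-1)}\right].$$

Multiplying by $V(S)$ and collecting the terms with the same $T=S\cup\{k\}$, we find

$$\dot P_K=-P_0\sum_{|T|=K+1}V(T)\Phi(T)\sum_{k\in T}\Big[z\prod_{j\in T\setminus k}\Big(1-\frac1{u_{kj}}\Big)-z^{-1}\prod_{j\in T\setminus k}\Big(1+\frac1{u_{kj}}\Big)\Big].$$

Summing the residues of $\prod_{j\in T}[1\pm(u-u_j)^{-1}]$ shows that each product sums over $k$ to $K+1$. This proves Eq. (A1).

## APPENDIX B: EVALUATION OF THE COEFFICIENTS

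### 1. Terms containing a pair

Equation (17) gives

$$b_2=4\int_0^\infty\frac{dy}{2\pi(y^2+1/4)^2}=4,\qquad a_{3,1}=36\int_0^\infty\frac{dy}{2\pi}\,y^4\chi(y)^2=\frac43.$$

The second value uses $\int_{\mathbb R}y^4(y^2+a^2)^{-2}(y^2+b^2)^{-2}dy=\pi/[2(a+b)^3]$.

For $a_{4,1}$, the residues at $v=i/2$, $i$ and $i\pm y$ give

$$H(y)\equiv\int_{\mathbb R}\frac{dv}{2\pi}\chi(v)\,\omega(v-y)\,\omega(v+y)=\frac{8y^6+42y^4-6y^2+5}{12(y^2+1)(y^2+9/4)(y^2+4)}.$$

The poles at $y=i/2$, $i$, $3i/2$ and $2i$ then give

$$a_{4,1}=288\int_{\mathbb R}\frac{dy}{2\pi}\,y^4\chi^2H=288\Big(-\frac{136}{675}+\frac{39}{25}-\frac{36}{25}+\frac{64}{675}\Big)=\frac{96}{25}.$$

### 2. The thermodynamic term

By Cauchy's formula, $a_{K,0}=(K!)^2J_{K-1}$, where

$$J_q=\frac1{q!}\int_{\mathbb R^q}\det\Big[\frac1{1-i(v_j-v_k)}\Big]\prod_j\frac{\chi(v_j)\,dv_j}{2\pi}.$$

The integral representation in Eq. (5) shows that $\sum_qJ_qt^q$ is the Fredholm determinant $\det(1+tA)$ of the kernel

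$$A(s,s')=e^{-s'}\sum_{a=1/2,\,1}\rho_ae^{-a|s-s'|},\qquad s,s'>0.$$

The sum is the Fourier transform of $\chi$. Its coefficients are $\rho_a=-1/Q'(a)$, with $Q(b)=(b^2-1/4)(b^2-1)$.

We use the standard reduction for semi-separable kernels [20]. On $L^2(e^{s/2}ds)$, write

$$A(s,s')=\sum_a\rho_ae^{-as}e^{(a-1)s'}+U(s,s').$$

The kernel $U$ is of Volterra type and vanishes for $s'\le s$, so $\det(1+tU)=1$. Integration gives $Ue^{-bs}=e^{-(b+1)s}/Q(b+1)$ for $b\ge1/2$. Hence

$$(1+tU)^{-1}e^{-as}=\sum_{j\ge0}c_{a,j}e^{-(a+j)s},\qquad c_{a,j}=\frac{(-t)^j}{\prod_{i=1}^jQ(a+i)}.$$

Thus $\det(1+tA)$ is the determinant of the $2\times2$ matrix

$$\delta_{a'a}+t\rho_{a'}\sum_{j\ge0}\frac{c_{a,j}}{a+j+1-a'}=\sum_{j\ge0}c_{a,j}\frac{Q(b)}{Q'(a')(b-a')}\bigg|_{b=a+j},$$

where $Q(b)/(b-a')$ is understood as a polynomial.

Put $b=(k+1)/2$, so that $k=2j$ for $a=1/2$ and $k=2j+1$ for $a=1$. By induction on $j$,

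$$c_{a,j}\,(b+\tfrac12)(b+1)=6a^2\,\frac{(-16t)^j}{k!\,(k+1)!}.$$

Expanding the determinant now gives, with $d=2q+1$,

$$J_q=2(-16)^q\sum_{\substack{k+l=d\\k\ \rm even}}\frac{l-k}{k!\,(k+1)!\,l!\,(l+1)!}=\frac{2(-16)^q}{d!\,(d+1)!}\sum_{k+l=d}(-1)^k\binom dk\binom{d+1}l.$$

In the second step we wrote $l-k=(l+1)-(k+1)$ and exchanged $k$ and $l$ in the second term.

The last sum is the coefficient of $x^d$ in $(1-x^2)^d(1+x)$, namely $(-1)^q\binom dq$. Therefore

$$J_q=\frac{16^q}{[(q+1)!]^2\,(2q+1)!},$$

which gives the value of $a_{K,0}$ in Eq. (20).
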